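# Specific Heat of a Resonant Bose-Fermi Mixture: Exact Conditions for the Dip and the Upturn above $T_{\rm BEC}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the normal-state specific heat $C_V$ of a Bose-Fermi mixture near a Feshbach resonance, without using a $T$-matrix approximation. For a narrow resonance, we derive the slope of $C_V$ at the condensation temperature $T_{\rm BEC}$ for arbitrary detuning, masses, and populations. Under an explicit condition on the masses and populations, we prove that an interacting three-dimensional mixture at unitarity has an upturn, a dip, and a hump in $C_V$. For equal masses and populations, the upturn disappears just before unitarity is reached from the weak-coupling side. We obtain the leading hetero-pairing fluctuation correction to the unitary equation of state as a single integral, and find that it works to restore the upturn. For a zero-range interaction, we derive the dip at unitarity near four dimensions, and at arbitrarily weak attraction in three dimensions, where $T_{\rm dip}\simeq0.678\,T_{\rm F}(k_{\rm F}|a_{\rm BF}|)^{-5/4}$.

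## 1. Introduction

Hetero-nuclear Feshbach resonances allow the scattering length $a_{\rm BF}$ between a Bose and a Fermi atom to be tuned through infinity [1]. They have been used to observe the transition from a polaronic condensate to a Fermi gas of molecules [2]. Theory has addressed the suppression of Bose-Einstein condensation (BEC) by hetero-pairing [3–6], and more recently the stability of the ground state [7,8]. The thermodynamics of the normal state is less well understood.

The closest earlier work is that of Kharga, Tajima, van Wyk, Inotani, and Ohashi [9]. They treated a zero-range unitary mixture with equal masses and populations in an improved $T$-matrix approximation (iTMA). Their numerical $C_V$ has a dip near $0.5T_{\rm F}$ and turns up toward $T_{\rm BEC}=0.35T_{\rm F}$, which they attributed to hetero-pairing fluctuations. They left open the validity of iTMA, the role of unequal masses, and whether the upturn disappears somewhere between weak coupling and unitarity. The approximation has no small parameter, and a self-consistent treatment finds a density collapse at low temperatures [10]. To our knowledge, the dip has not been derived in a controlled way.

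In this paper, we obtain the following results.

1. The dip exists in an interacting three-dimensional unitary mixture with a sufficiently narrow resonance, whenever the masses and populations satisfy Eq. (18).
2. In the narrow limit, the upturn of the balanced equal-mass mixture disappears at a negative scattering length. This answers the question of Ref. [9] in that limit.
3. The leading hetero-pairing fluctuation correction raises $T_{\rm BEC}$ and favors the upturn, Eq. (20).
4. The zero-range model of Ref. [9] has a dip at unitarity near four dimensions, and also at weak coupling in three dimensions, Eq. (25).

Result 1 is a rigorous bound combined with ideal-gas thermodynamics, and result 2 is exact in the stated limit. Results 3 and 4 are leading orders of systematic expansions, whose remainders we do not bound rigorously. We do not solve the three-dimensional zero-range model at unitarity, so we do not test the value $T_{\rm dip}\simeq0.5T_{\rm F}$. That model has no unique equation of state, because the Efimov effect makes its third virial coefficient depend on a three-body parameter [11].

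Our strategy has two ingredients. The first is the ideal atom-molecule mixture of Yabu et al. [3], which describes a narrow resonance [4,5]. We bound the difference between it and the interacting system, and then analyze its specific heat. The second is the expansion in the atom-molecule coupling. This is controlled for a narrow resonance [12,13] and near four dimensions [14]; the latter expansion was applied to the Bose-Fermi ground state in Ref. [15]. The two-loop free energy was considered in Ref. [4]. At unitarity we reduce it to one integral, as Horovitz and Thieberger [16] did for the exchange energy of the electron gas.

Section 2 presents the formulation, Sec. 3 the results, and Sec. 4 a summary. We set $\hbar=k_{\rm B}=1$.

## 2. Formulation

We consider Bose atoms (B), Fermi atoms (F), and Fermi molecules (M) in a periodic box of volume $V$, with the two-channel Hamiltonian

$$
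H=H_{\rm kin}+\Big(\nu+\frac{g^2m_{\rm r}p_{\rm c}}{\pi^2}\Big)\hat N_{\rm M}
+\frac{g}{\sqrt V}\sum_{\boldsymbol q}\sum_{0<|\boldsymbol p|\le p_{\rm c}}
\big(c^\dagger_{\boldsymbol q,{\rm M}}c_{\boldsymbol p,{\rm F}}c_{\boldsymbol q-\boldsymbol p,{\rm B}}+{\rm h.c.}\big).\tag{1}
$$

Here, $H_{\rm kin}$ is the kinetic energy of the three species, $m_{\rm M}=m_{\rm B}+m_{\rm F}$, and $m_{\rm r}=m_{\rm B}m_{\rm F}/m_{\rm M}$. As in Ref. [9], there is no intra-species interaction. The conserved numbers $N_{\rm B,F}=Vn_{\rm B,F}$ include the atoms bound in molecules. We write $k_{\rm F}=(6\pi^2n_{\rm F})^{1/3}$ and $\varepsilon_{\rm F}=T_{\rm F}=k_{\rm F}^2/(2m_{\rm F})$.

For a large cutoff $p_{\rm c}$, the scattering amplitude is $-(a_{\rm BF}^{-1}+R^*k^2+ik)^{-1}$, with

$$
a_{\rm BF}^{-1}=-\frac{2\pi\nu}{m_{\rm r}g^2},\qquad R^*=\frac{\pi}{m_{\rm r}^2g^2}.\tag{2}
$$

Unitarity is $\nu=0$, and the model of Ref. [9] is the limit $R^*\to0$. We call the resonance narrow when the energy $\Gamma=g^2m_{\rm M}p_{\rm c}$ is small compared with $\varepsilon_{\rm F}$.

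Let $H_0=H_{\rm kin}+\nu\hat N_{\rm M}$. Appendix A proves the operator inequality

$$
\pm(H-H_0)\le\delta H_{\rm kin}+\frac{42\,\Gamma}{\delta}N_{\rm B}\qquad(0<\delta<1),\tag{3}
$$

for every volume and all particle numbers. Thus, up to a constant, $H$ lies between two ideal mixtures with rescaled masses. Let $F$ and $F_0$ be the canonical free energies of $H$ and $H_0$. Choosing $\delta=\sqrt{\Gamma/\varepsilon_{\rm F}}$ gives, at fixed densities, $\nu$, and $T>0$,

$$
\limsup_{V\to\infty}\frac{|F-F_0|}{N_{\rm F}}=O\big(\sqrt{\Gamma\varepsilon_{\rm F}}\big).\tag{4}
$$

Since $F$ is concave in $T$, its derivative lies between its left and right difference quotients. Since $F_0$ is differentiable, the entropy and the internal energy converge as $\Gamma\to0$. Therefore, for any $0<T_1<T_2$,

$$
\lim_{\Gamma\to0}\limsup_{V\to\infty}\frac1{N_{\rm F}}\left|\int_{T_1}^{T_2}dT\,\big(C_V-C_V^0\big)\right|=0,\tag{5}
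$$

where $C_V^0=-T\partial_T^2F_0$. This statement does not assume that the equilibrium state is homogeneous.

We next calculate $C_V^0$ near $T_{\rm BEC}$. Define $\lambda_{\rm s}=\sqrt{2\pi/(m_{\rm s}T)}$, $b_j(X)={\rm Li}_j(e^X)$, $f_j(X)=-{\rm Li}_j(-e^X)$, and $X_{\rm B,F}=\mu_{\rm B,F}/T$. Let $\varphi(T,n_{\rm F},\nu)$ be the free-energy density of free fermions shared between the atomic band and a molecular band at offset $\nu$. Then

$$
\frac{F_0}{V}=\max_{X_{\rm B}\le0}\Big[TX_{\rm B}n_{\rm B}-\frac{T}{\lambda_{\rm B}^3}b_{5/2}(X_{\rm B})+\varphi(T,n_{\rm F},\nu-TX_{\rm B})\Big].\tag{6}
$$

Put $X_{\rm B}=-u^2$ and use $b_{5/2}=\zeta(5/2)-\zeta(3/2)u^2+(4\sqrt\pi/3)u^3+O(u^4)$. The critical boson density is $n_{\rm c}=\zeta(3/2)/\lambda_{\rm B}^3+n_{\rm M}$, where $n_{\rm M}=\partial\varphi/\partial\nu$. In the normal state, $n_{\rm c}>n_{\rm B}$, the maximum is at $u\simeq\lambda_{\rm B}^3(n_{\rm c}-n_{\rm B})/(2\sqrt\pi)$. This gives the power series

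$$
\frac{F_0}{V}=-\frac{\zeta(5/2)T}{\lambda_{\rm B}^3}+\varphi(T,n_{\rm F},\nu)+\frac{T\lambda_{\rm B}^6}{12\pi}(n_{\rm c}-n_{\rm B})^3+O\big((n_{\rm c}-n_{\rm B})^4\big).\tag{7}
$$

To differentiate $\varphi$, let $D=T\,d/dT$ at fixed densities, $X_{\rm M}=X_{\rm F}-\nu/T$, and $h_{\rm s}=-DX_{\rm s}$. Below, $f_j$ in a term labeled s is evaluated at $X_{\rm s}$. The condition $Dn_{\rm F}=0$ reads

$$
\sum_{\rm s=F,M}\lambda_{\rm s}^{-3}\Big[\tfrac32f_{3/2}-h_{\rm s}f_{1/2}\Big]=0,\qquad h_{\rm M}=h_{\rm F}-\frac{\nu}{T}.\tag{8}
$$

The specific heat per volume of the two bands is

$$
\sum_{\rm s=F,M}\lambda_{\rm s}^{-3}\Big[\tfrac{15}4f_{5/2}-3h_{\rm s}f_{3/2}+h_{\rm s}^2f_{1/2}\Big].
$$

By Eq. (8), this is stationary under a common shift of $h_{\rm F}$ and $h_{\rm M}$. Since $Dh_{\rm s}+h_{\rm s}$ is the same for both bands, we may set $Dh_{\rm s}=-h_{\rm s}$ when differentiating it. Equation (7) then gives, on the normal side of $T_{\rm BEC}$,

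$$
\frac TV\frac{dC_V^0}{dT}=\frac{45\zeta(5/2)}{8\lambda_{\rm B}^3}+\sum_{\rm s=F,M}\frac{Q_{\rm s}}{\lambda_{\rm s}^3}-\frac{\lambda_{\rm B}^6}{2\pi}(Dn_{\rm c})^3,\tag{9}
$$

$$
Q_{\rm s}=\tfrac{45}8f_{5/2}-\tfrac{21}4h_{\rm s}f_{3/2}+\tfrac52h_{\rm s}^2f_{1/2}-h_{\rm s}^3f_{-1/2},\tag{10}
$$

$$
Dn_{\rm c}=\frac{3\zeta(3/2)}{2\lambda_{\rm B}^3}+\frac{\tfrac32f_{3/2}(X_{\rm M})-h_{\rm M}f_{1/2}(X_{\rm M})}{\lambda_{\rm M}^3}.\tag{11}
$$

An upturn means that this slope is negative. Equations (8)–(11) hold for any detuning, masses, and populations at which BEC occurs.

Hetero-pairing fluctuations first enter at order $g^2$. At unitarity, in dimension $2<d\le4$ and for $p_{\rm c}\to\infty$, their contribution to the thermodynamic potential is (see Appendix B)

$$
\frac{\Omega_2}V=\frac{2g^2}{d-2}\int_0^\infty d\sigma\,\big[m_{\rm M}\chi_{\rm B}\chi_{\rm F}-m_{\rm F}\chi_{\rm M}\chi_{\rm B}+m_{\rm B}\chi_{\rm M}\chi_{\rm F}\big].\tag{12}
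$$

Here, $\chi_{\rm s}$ is $\partial n/\partial\mu$ of the ideal gas of species s, evaluated at $\mu_{\rm s}-m_{\rm s}\sigma$, and $\mu_{\rm M}=\mu_{\rm B}+\mu_{\rm F}$.

For equal masses $m$, set $\lambda=\lambda_{\rm B,F}$, $\gamma=2^{d/2}$, and $j=d/2-1$. To this order, the equation of state is

$$
\Omega=-\frac{TV}{\lambda^d}\Big[b_{j+2}(X_{\rm B})+f_{j+2}(X_{\rm F})+\gamma f_{j+2}(X_{\rm B}+X_{\rm F})-\alpha J\Big],\tag{13}
$$

$$
\begin{aligned}
J=\int_0^\infty d\sigma\,\Big\{&2b_j(X_{\rm B}-\sigma)f_j(X_{\rm F}-\sigma)\\
&-\gamma f_j(X_{\rm B}+X_{\rm F}-2\sigma)\big[b_j(X_{\rm B}-\sigma)-f_j(X_{\rm F}-\sigma)\big]\Big\}.
\end{aligned}\tag{14}
$$

The small parameter is $\alpha=2\lambda/(\pi R^*)$ in three dimensions. For the zero-range model in $d=4-\epsilon$, it is $\alpha=2\epsilon$. In the latter case, Eq. (13) gives the universal scaling function of Ref. [9] through order $\epsilon$.

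## 3. Specific heat of a resonant Bose-Fermi mixture

We begin with unitarity in three dimensions. At $\nu=0$, Eq. (8) gives $h_{\rm F}=h_{\rm M}=3f_{3/2}/(2f_{1/2})$. Also $n_{\rm M}=wn_{\rm F}$, where

$$
w=\frac{m_{\rm M}^{3/2}}{m_{\rm M}^{3/2}+m_{\rm F}^{3/2}}>\frac12 .
$$

BEC occurs when $N_{\rm B}>wN_{\rm F}$, and Eq. (9) reduces to

$$
T\frac{dC_V^0}{dT}=N_{\rm F}\,\theta(y)-A\,(N_{\rm B}-wN_{\rm F}),\qquad
A=\frac{27\zeta(3/2)^2}{16\pi}-\frac{45\zeta(5/2)}{8\zeta(3/2)}=0.777.\tag{15}
$$

Here, $\theta=T\,dc_{\rm F}/dT$, where $c_{\rm F}$ is the specific heat per particle of an ideal Fermi gas. As a function of $y=f_{3/2}(X_{\rm F})$, it is

$$
\begin{aligned}
\theta&=\frac{45f_{5/2}}{8f_{3/2}}-\frac{9f_{3/2}}{4f_{1/2}}-\frac{27f_{3/2}^2f_{-1/2}}{8f_{1/2}^3}\\
&=0.19887y-0.02970y^2+0.002629y^3-1.593\times10^{-4}y^4+6.1\times10^{-6}y^5-\cdots.
\end{aligned}\tag{16}
$$

At $T_{\rm BEC}$, its argument is

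$$
y=\zeta(3/2)\Big(\frac{m_{\rm B}}{m_{\rm F}}\Big)^{3/2}\frac{(1-w)N_{\rm F}}{N_{\rm B}-wN_{\rm F}}.\tag{17}
$$

Our main result is as follows. *Suppose that*

$$
w+\frac{\theta(y)}{A}<\frac{N_{\rm B}}{N_{\rm F}}<4.5\,w,\tag{18}
$$

*with $N_{\rm B}>wN_{\rm F}$ and $y$ given by Eq. (17). Then, for all sufficiently small $\Gamma>0$ and sufficiently large $V$, the exact specific heat of Eq. (1) at unitarity has a dip and a hump. That is, there are temperatures $T_1<T_2<T_3<T_4$, all above the $T_{\rm BEC}$ of $H_0$, such that*

$$
C_V(T_1)>C_V(T_2)<C_V(T_3)>C_V(T_4).\tag{19}
$$

*Each difference exceeds $N_{\rm F}$ times a positive constant independent of $\Gamma$ and $V$.*

To prove this, let $C_{\rm cl}=\frac32(N_{\rm B}+N_{\rm F})$, and note three properties of the continuous function $C_V^0(T)$.

First, $C_V^0$ decreases just above $T_{\rm BEC}$, by Eq. (15) and the left inequality in Eq. (18).

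Second, Eq. (7) gives
$$
C_V^0(T_{\rm BEC})=N_{\rm F}c_{\rm F}+\frac{15\zeta(5/2)}{4\zeta(3/2)}(N_{\rm B}-wN_{\rm F}),
$$
where the last coefficient is $1.926$. Since $c_{\rm F}<3/2$, the right inequality in Eq. (18) implies $C_V^0(T_{\rm BEC})<C_{\rm cl}$.

Third, the virial expansion of Eq. (6) gives, at high temperatures,
$$
C_V^0-C_{\rm cl}\simeq\tfrac34V\Big[2^{-5/2}\big(n_{\rm B}^2\lambda_{\rm B}^3-n_{\rm F}^2\lambda_{\rm F}^3\big)+n_{\rm B}n_{\rm F}\lambda_{\rm r}^3\Big],
$$
where $\lambda_{\rm r}=\sqrt{2\pi/(m_{\rm r}T)}$. This is positive, because $\lambda_{\rm r}>\lambda_{\rm F}$ and $n_{\rm B}>n_{\rm F}/2$. It vanishes as $T\to\infty$.

Hence $C_V^0$ first falls, then rises above $C_{\rm cl}$, and then falls again. We can choose four short disjoint intervals on which its averages are ordered as in Eq. (19). By Eq. (5), the averages of $C_V$ have the same ordering, with at least half the margins. In a finite volume $C_V$ is continuous, so each average is attained at some temperature. This proves Eq. (19).

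For equal masses, Eq. (18) holds for $1.10\lesssim N_{\rm B}/N_{\rm F}\lesssim3.3$. For equal populations, it holds for $m_{\rm B}/m_{\rm F}\lesssim0.70$. Table I gives examples, including the mass ratio of $^{23}$Na-$^{40}$K. All numbers in this paper were evaluated by hand from the stated formulas.

**Table I.** The two terms of Eq. (15), per Fermi atom.

| $m_{\rm B}/m_{\rm F}$ | $N_{\rm B}/N_{\rm F}$ | $y$ | $\theta(y)$ | $A(N_{\rm B}/N_{\rm F}-w)$ | Upturn |
|---|---|---|---|---|---|
| 23/40 | 1 | 1.139 | 0.192 | 0.261 | yes |
| 1 | 1.25 | 1.335 | 0.218 | 0.397 | yes |
| 1 | 1 | 2.612 | 0.357 | 0.203 | no |

We now follow the balanced equal-mass mixture ($N_{\rm B}=N_{\rm F}=N$) from weak coupling to unitarity. At $T_{\rm BEC}$, the densities of unpaired bosons and fermions are equal. Thus $f_{3/2}(X_{\rm F})=\zeta(3/2)$, or $X_{\rm F}=1.853$, at every detuning. Equations (8)–(11) then give Table II.

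**Table II.** Slope at $T_{\rm BEC}$ for equal masses and populations.

| $\nu/T_{\rm BEC}$ | $\infty$ | 1 | 1/2 | 0 |
|---|---|---|---|---|
| $(T/N)\,dC_V^0/dT$ | $-0.42$ | $-0.48$ | $-0.11$ | $+0.15$ |

The slope is continuous in $\nu$, so it changes sign at a detuning $\tilde\nu$ between the last two columns, $0<\tilde\nu<0.11\varepsilon_{\rm F}$. By Eq. (2), this corresponds to $\tilde a_{\rm BF}^{-1}=-mR^*\tilde\nu<0$. The upturn inherited from the ideal Bose gas therefore disappears before unitarity, which is the possibility raised in Ref. [9].

The other part of that scenario is that hetero-pairing fluctuations produce an upturn of their own. To examine this, we include $J$ in Eq. (13). Appendix C gives, for the balanced equal-mass unitary mixture,

$$
T_{\rm BEC}=0.178\,T_{\rm F}\Big[1+\frac{2.36}{k_{\rm F}R^*}+\cdots\Big],\qquad
\frac TN\frac{dC_V}{dT}\bigg|_{T_{\rm BEC}}=0.154-\frac{1.7}{k_{\rm F}R^*}+\cdots.\tag{20}
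$$

As in Ref. [9], $T_{\rm BEC}$ is here the temperature at which the Bose gap closes on the homogeneous normal branch. The slope is obtained by expanding in $\alpha$ at fixed $T/T_{\rm BEC}>1$, and then letting $T\to T_{\rm BEC}$. It excludes the immediate neighborhood of the transition, where the induced boson-boson interaction, of order $g^4$, matters.

The correction to the slope is negative, so fluctuations favor the upturn. Extrapolating Eq. (20) suggests that the upturn returns for $k_{\rm F}R^*\lesssim10$. This is only an estimate, because $\alpha\simeq0.5$ there. A small boson excess moves the sign change to small $\alpha$. For $N_{\rm B}/N_{\rm F}=1.086$, we find

$$
\frac T{N_{\rm F}}\frac{dC_V}{dT}\bigg|_{T_{\rm BEC}}=0.024-\frac{1.9}{k_{\rm F}R^*}+\cdots.\tag{21}
$$

This changes sign at $k_{\rm F}R^*\simeq80$, where $\alpha\simeq0.06$. In this example, the upturn is absent without hetero-pairing fluctuations and is produced by them.

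We finally turn to the zero-range model of Ref. [9], with equal masses and populations. At unitarity in $d=4-\epsilon$, the leading order is Eq. (13) with $\alpha=0$ and $\gamma=4$. At $T_{\rm BEC}$, one fifth of the bosons are unpaired. For $X_{\rm B}=-\eta$, one has $b_3=\zeta(3)-\zeta(2)\eta+\frac12\eta^2\ln(1/\eta)+O(\eta^2)$. The maximization in Eq. (6) then replaces the cubic term of Eq. (7) by

$$
\frac{T}{\lambda^4}\frac{\Delta^2}{2\ln(1/\Delta)},\qquad \Delta=\zeta(2)-\frac{n_{\rm B}\lambda^4}{5}\simeq2\zeta(2)\,t,
$$

to leading logarithmic order, where $t=T/T_{\rm BEC}-1$. Consequently,

$$
\frac{C_V}{N}\simeq c_{\rm F}+\frac{6\zeta(3)}{5\zeta(2)}-\frac{2\pi^2}{15\ln(1/t)}\qquad(t\to0^+).\tag{22}
$$

Thus $C_V$ falls just above $T_{\rm BEC}$. In four dimensions $c_{\rm F}<2$, so it starts below $2.88N$. At high temperatures, $C_V\simeq N(4+8n_{\rm B}\lambda^4)$ approaches $4N$ from above. These are again the three properties that give a dip and a hump. Corrections at fixed $T>T_{\rm BEC}$ are of order $\epsilon$, so Eq. (19) persists for small $\epsilon$.

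In three dimensions, the zero-range model can be treated on its gas branch for $a_{\rm BF}<0$ and $k_{\rm F}|a_{\rm BF}|\ll1$. Let $x=n_{\rm B}\lambda^3$ and $\tau=ma_{\rm BF}^2T$. The second virial coefficients of the ideal Bose and Fermi gases cancel, leaving

$$
\frac F{NT}=2(\ln x-1)-B_{11}x+(a_3+\delta a_3)x^2+O(x^3),\qquad
B_{11}=\frac{2\sqrt{2\tau}}{\pi}\int_0^\infty\frac{e^{-v^2}dv}{1+\tau v^2}.\tag{23}
$$

Here, $B_{11}$ is the Beth-Uhlenbeck coefficient [9,17], and $a_3=1/8-2/3^{5/2}=-0.003300$ is the third virial coefficient of either ideal gas. The first-order interaction energy is exactly $4\pi a_{\rm BF}Nn_{\rm B}/m$ and is contained in $B_{11}$. The interaction correction $\delta a_3$ therefore starts at order $a_{\rm BF}^2$, so $\delta a_3=O(\tau)$.

Since $Tx\sqrt\tau$ does not depend on $T$, two differentiations give

$$
\frac{C_V}N=3+\frac{32|a_3|}{3\pi}\Big(\frac{T_{\rm F}}T\Big)^3+\frac{8(k_{\rm F}|a_{\rm BF}|)^3}{3\pi^{3/2}}\,\tau\int_0^\infty\frac{v^4e^{-v^2}dv}{(1+\tau v^2)^3}+O(x^2\tau,\,x^3).\tag{24}
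$$

The third term is positive and vanishes for both $\tau\to0$ and $\tau\to\infty$. At fixed $\tau$, it exceeds the second term and the remainder by a factor of order $(k_{\rm F}|a_{\rm BF}|)^{-3}$. It therefore produces a hump at $T\sim1/(ma_{\rm BF}^2)$.

For $\tau\ll1$, the third term equals $(k_{\rm F}|a_{\rm BF}|)^5T/(2\pi T_{\rm F})$. Balancing its slope against that of the second term gives a minimum at

$$
\frac{T_{\rm dip}}{T_{\rm F}}=\frac{(64|a_3|)^{1/4}}{(k_{\rm F}|a_{\rm BF}|)^{5/4}}\Big[1+O\big((k_{\rm F}|a_{\rm BF}|)^{3/4}\big)\Big],\qquad(64|a_3|)^{1/4}=0.678.\tag{25}
$$

At this temperature, $\tau\sim(k_{\rm F}|a_{\rm BF}|)^{3/4}$ and $x\sim(k_{\rm F}|a_{\rm BF}|)^{15/8}$ are both small, which justifies the expansions.

The model of Ref. [9] thus has a dip at arbitrarily weak attraction, so the presence of a dip alone does not indicate strong coupling. This dip is very shallow, of order $N(k_{\rm F}|a_{\rm BF}|)^3$, and it relies on the cancellation noted above Eq. (23). We have not determined whether it connects continuously to a dip at unitarity.

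## 4. Summary

We have derived the non-monotonic specific heat of a resonant Bose-Fermi mixture without a $T$-matrix approximation. For a narrow resonance, Eq. (9) decides whether $C_V$ turns up at $T_{\rm BEC}$, for any detuning, masses, and populations. Under Eq. (18), the dip and the hump are rigorous properties of the interacting unitary mixture. For equal masses and populations, the ideal-gas upturn disappears at a negative scattering length, and the leading hetero-pairing correction works to restore it. For the zero-range interaction, the dip appears near four dimensions and at weak coupling.

The broad unitary resonance in three dimensions remains open. A complete treatment of it must specify a three-body parameter, or a scale such as $R^*$. Equations (13), (20), and (25) provide limits against which such a treatment can be checked.

## Appendix A: Proof of Eq. (3)

Let $H'$ be the last term of Eq. (1). Divide the Fermi-atom momenta into shells $k/2<|\boldsymbol p|\le k$, with $k=2^{-l}p_{\rm c}$ and $l=0,1,\ldots$. Let $\psi_{{\rm F},k}$ be the Fermi field restricted to one shell. Then

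$$
H'=g\sum_k\int d\boldsymbol r\,\big(\psi_{\rm M}^\dagger\psi_{{\rm F},k}\psi_{\rm B}+{\rm h.c.}\big).
$$

By the anticommutation relations, $\|\psi_{{\rm F},k}(\boldsymbol r)\|^2$ is the number of modes in the shell divided by $V$. A nonempty shell has $k\ge2\pi V^{-1/3}$, so this quantity is at most $(3k/2\pi)^3$.

Split $\psi_{\rm B}$ and $\psi_{\rm M}$ into parts with momenta above ($>$) and not above ($<$) $k/4$. Momentum conservation removes the term in which both are low. The remaining terms are $\psi_{\rm M}^{>\dagger}\psi_{{\rm F},k}\psi_{\rm B}$ and $\psi_{\rm M}^{<\dagger}\psi_{{\rm F},k}\psi_{\rm B}^>$.

Take any normalized state. Let $N_{\rm b}$ and $N_{\rm M}$ be its mean numbers of unpaired bosons and molecules, so that $N_{\rm b}+N_{\rm M}=N_{\rm B}$. The high-momentum numbers satisfy $N_{\rm b}^>+N_{\rm M}^>\le32m_{\rm M}\langle H_{\rm kin}\rangle/k^2$. The Cauchy-Schwarz inequality gives

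$$
\begin{aligned}
|\langle H'\rangle|&\le2g\sum_k\Big(\frac{3k}{2\pi}\Big)^{3/2}\Big[\sqrt{N_{\rm M}^>N_{\rm b}}+\sqrt{N_{\rm M}N_{\rm b}^>}\Big]\\
&\le2g\Big(\frac3{2\pi}\Big)^{3/2}\sqrt{32m_{\rm M}N_{\rm B}\langle H_{\rm kin}\rangle}\,\sum_k\sqrt k\\
&\le12.8\sqrt{\Gamma N_{\rm B}\langle H_{\rm kin}\rangle}\le\delta\langle H_{\rm kin}\rangle+\frac{41\,\Gamma N_{\rm B}}\delta .
\end{aligned}\tag{A.1}
$$

Here we used $\sum_k\sqrt k=\sqrt{p_{\rm c}}/(1-2^{-1/2})$. The counterterm $g^2m_{\rm r}p_{\rm c}\hat N_{\rm M}/\pi^2$ lies between $0$ and $\Gamma N_{\rm B}$. Adding it proves Eq. (3).

## Appendix B: Derivation of Eqs. (12) and (13)

Let $\rho_{\rm s}$ be the ideal occupation numbers and $\boldsymbol v_{\rm s}=\boldsymbol p_{\rm s}/m_{\rm s}$, with $\boldsymbol p_{\rm M}=\boldsymbol p_{\rm B}+\boldsymbol p_{\rm F}$. At $\nu=0$, forming a molecule lowers the kinetic energy by $E=m_{\rm r}|\boldsymbol v_{\rm B}-\boldsymbol v_{\rm F}|^2/2$. In second-order perturbation theory, $g^2/E$ is weighted by

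$$
\rho_{\rm B}\rho_{\rm F}(1-\rho_{\rm M})-\rho_{\rm M}(1+\rho_{\rm B})(1-\rho_{\rm F})=\rho_{\rm B}\rho_{\rm F}-\rho_{\rm M}(1+\rho_{\rm B}-\rho_{\rm F}).
$$

The term containing only $\rho_{\rm M}$ cancels the counterterm in Eq. (1) as $p_{\rm c}\to\infty$. Thus

$$
\frac{\Omega_2}V=g^2\int\frac{d^dp_{\rm B}\,d^dp_{\rm F}}{(2\pi)^{2d}}\frac{\rho_{\rm B}\rho_{\rm F}-\rho_{\rm M}\rho_{\rm B}+\rho_{\rm M}\rho_{\rm F}}{E}.\tag{B.1}
$$

For the zero-range model in $d=4-\epsilon$, the vacuum scattering matrix at unitarity reduces to molecule exchange with $g^2=2\pi^2\epsilon/m_{\rm r}^2$ [14,15]. The vacuum loop generates the molecular propagator and is subtracted. The remaining term of order $\epsilon$ is again Eq. (B.1).

In each term of Eq. (B.1), we integrate over the momenta of the two species that appear. The Jacobian is one, and

$$
|\boldsymbol v_{\rm B}-\boldsymbol v_{\rm F}|=\frac{m_{\rm M}}{m_{\rm F}}|\boldsymbol v_{\rm M}-\boldsymbol v_{\rm B}|=\frac{m_{\rm M}}{m_{\rm B}}|\boldsymbol v_{\rm M}-\boldsymbol v_{\rm F}|.\tag{B.2}
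$$

Now expand each $\rho_{\rm s}$ in its fugacity. The $l$th term is a Maxwell distribution with velocity variance $T/(lm_{\rm s})$ per component. For two such distributions,

$$
\big\langle|\boldsymbol v_{\rm s}-\boldsymbol v_{\rm s'}|^{-2}\big\rangle=\frac{ll'm_{\rm s}m_{\rm s'}}{(d-2)T(lm_{\rm s}+l'm_{\rm s'})}
=\frac{m_{\rm s}m_{\rm s'}}{d-2}\int_0^\infty d\sigma\,\frac{ll'}{T^2}\,e^{-(lm_{\rm s}+l'm_{\rm s'})\sigma/T}.
$$

Summing over $l$ and $l'$ gives

$$
\int\frac{d^dp_{\rm s}\,d^dp_{\rm s'}}{(2\pi)^{2d}}\frac{\rho_{\rm s}\rho_{\rm s'}}{|\boldsymbol v_{\rm s}-\boldsymbol v_{\rm s'}|^2}=\frac{m_{\rm s}m_{\rm s'}}{d-2}\int_0^\infty d\sigma\,\chi_{\rm s}\chi_{\rm s'}.\tag{B.3}
$$

Both sides are analytic in the fermion chemical potentials, so the identity also holds when these are positive. Equations (B.1)–(B.3) give Eq. (12). For equal masses, rescaling $\sigma$ by $T/m$ gives Eq. (13), with $\alpha=2g^2/[(d-2)T^2\lambda^d]$.

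As a check, the coefficient of $e^{X_{\rm B}+X_{\rm F}}$ in Eq. (13) is $\gamma-\alpha$. The exact two-body result is $\frac\gamma2[1+e^{z^2}{\rm erfc}(z)]$ in three dimensions, where $z=\lambda/(\sqrt{2\pi}R^*)$. For the zero-range model it is $\gamma(d-2)/2$. Both agree with $\gamma-\alpha$ to first order.

## Appendix C: Derivation of Eqs. (20) and (21)

We take $d=3$ and equal masses, so that $w=\gamma/(1+\gamma)$. Write $\zeta=\zeta(3/2)$ and

$$
y=(1-w)n_{\rm F}\lambda^3=f_{3/2}(X),\qquad\xi=(n_{\rm B}-wn_{\rm F})\lambda^3 .
$$

In this appendix, $f_j$ means $f_j(X)$, and a prime means $d/dX$.

To first order in $\alpha$, we may evaluate $J$ on the zeroth-order solution of the fermion number equation, $X_{\rm F}=X-wX_{\rm B}+O(X_{\rm B}^2)$. Then $\Psi=F\lambda^3/(TV)$ is the stationary value, with respect to $X_{\rm B}=-u^2$, of

$$
\Psi_0-(\zeta-\xi)X_{\rm B}-\tfrac12\big[\zeta(1/2)+wf_{1/2}\big]X_{\rm B}^2-\frac{4\sqrt\pi}3u^3+\alpha J+O(X_{\rm B}^3).\tag{C.1}
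$$

Here, $\Psi_0$ represents the first two terms of Eq. (7).

In the part of $J$ containing $b_{1/2}$, shift $\sigma\to\sigma+X_{\rm B}$. This part becomes

$$
\int_{u^2}^\infty d\sigma\,b_{1/2}(-\sigma)\big[2f_{1/2}(X_{\rm F}-X_{\rm B}-\sigma)-\gamma f_{1/2}(X_{\rm F}-X_{\rm B}-2\sigma)\big].
$$

We write the range as $\int_0^\infty-\int_0^{u^2}$, and use $b_{1/2}(-\sigma)=\sqrt{\pi/\sigma}+\zeta(1/2)+O(\sigma)$ in the second piece.

The rest of $J$ is $I=\gamma\int_0^\infty d\sigma\,f_{1/2}(Y-2\sigma)f_{1/2}(X_{\rm F}-\sigma)$, with $Y=X_{\rm B}+X_{\rm F}$. Treating $Y$ and $X_{\rm F}$ as independent, it satisfies $(2\partial_Y+\partial_{X_{\rm F}})I=\gamma f_{1/2}(Y)f_{1/2}(X_{\rm F})$.

Let $J_0(X)$ be $J$ at $X_{\rm B}=0$ and $X_{\rm F}=X$. Combining the two parts, we obtain

$$
J=J_0+J_1X_{\rm B}-2\sqrt\pi(2-\gamma)f_{1/2}\,u-\frac{4\sqrt\pi}3\kappa u^3+O(u^4),\tag{C.2}
$$

$$
J_1=-(1+w)J_0'+\zeta(1/2)(2-\gamma)f_{1/2}+\gamma f_{1/2}^2,\qquad
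\kappa=\Big[\tfrac32(2-\gamma)(1+w)+\gamma-1\Big]f_{-1/2}.
$$

The term linear in $u$ is absorbed by introducing $\tilde u^2=u^2+\alpha(2-\gamma)f_{1/2}$. This is the Bose gap, including the self-energy, in units of $T$. To first order in $\alpha$, Eq. (C.1) becomes

$$
\Psi_0+\alpha K+\Delta\tilde u^2-\frac{4\sqrt\pi}3(1+\alpha\kappa)\tilde u^3+O(\tilde u^4),\qquad\Delta=\zeta-\xi+\alpha L,
$$

$$
K=J_0-(2-\gamma)(\zeta-\xi)f_{1/2},\qquad L=(1+w)J_0'-w(2\gamma-1)f_{1/2}^2 .\tag{C.3}
$$

Its stationary value is

$$
\Psi=\Psi_0+\alpha K+\frac{1-2\alpha\kappa}{12\pi}\Delta^3+O(\Delta^4).\tag{C.4}
$$

The gap closes at $\Delta=0$. The relative shift of $T_{\rm BEC}$ is therefore $-2\alpha L/(3\zeta)$.

To obtain the slope, we use $T\,dC_V/dT=-T^{-1}D(D-1)^2F$, together with

$$
D\xi=-\tfrac32\xi,\qquad DX=-\frac{3f_{3/2}}{2f_{1/2}},\qquad D\alpha=-\tfrac12\alpha .
$$

At the shifted $T_{\rm BEC}$, this gives $(\lambda^3/V)\,T\,dC_V/dT=S_0+\alpha S_1$, where

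$$
S_0=\tfrac{45}8\zeta(5/2)+(1+\gamma)\,y\,\theta(y)-\frac{27\xi^3}{16\pi},
$$

$$
S_1=-\frac{2L}{3\zeta}DS_0-(D+2)(D+1)^2K-\frac{27\zeta^2}{8\pi}\Big(D-\frac12\Big)L+\frac{27\zeta^3}{8\pi}\kappa .\tag{C.5}
$$

Both are evaluated at $\xi=\zeta$, after the differentiations.

Table III lists the required values. The integrals for $J_0$ and its derivatives were evaluated with the trapezoidal rule of step $1/2$. We included Euler-Maclaurin end corrections, in their generalized form for the $\sigma^{-1/2}$ singularity. The two columns check each other: for $k=0$ and $1$, the difference of their $J_0^{(k)}$ agrees with the end-corrected trapezoidal integral of $J_0^{(k+1)}$, to the digits shown.

**Table III.** Evaluation of Eq. (C.5).

| | $N_{\rm B}/N_{\rm F}=1$ | $N_{\rm B}/N_{\rm F}=1.086$ |
|---|---|---|
| $X,\ y$ | $1.8526,\ 2.6124$ | $1.3526,\ 1.9655$ |
| $f_{1/2},\ f_{-1/2},\ f_{-3/2}$ | $1.4021,\ 0.4257,\ -0.0484$ | $1.1842,\ 0.4437,\ -0.0206$ |
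| $J_0,\ J_0'$ | $2.583,\ 2.894$ | $1.376,\ 1.957$ |
| $J_0'',\ J_0'''$ | $2.001,\ 0.432$ | $1.730,\ 0.649$ |
| $L,\ L'$ | $-1.732,\ -0.628$ | $-1.423,\ -0.607$ |
| Four terms of $S_1$ | $15.2,\ 2.6,\ -19.2,\ -2.7$ | $13.6,\ 2.6,\ -16.3,\ -2.8$ |
| $S_0,\ S_1$ | $1.54,\ -4.2$ | $0.18,\ -3.0$ |
| $\alpha k_{\rm F}R^*$ at $T_{\rm BEC}$ | $5.35$ | $4.86$ |

At the shifted transition,
$$
n_{\rm F}\lambda^3=\frac{4}{3\sqrt\pi}\Big(\frac{T_{\rm F}}{T_{\rm BEC}}\Big)^{3/2}=(1+\gamma)\,y\,\Big(1+\frac{\alpha L}{\zeta}\Big),
$$
with $y$ from Table III. This gives $T_{\rm BEC}$ in Eq. (20). Dividing $S_0+\alpha S_1$ by the same quantity gives the slopes in Eqs. (20) and (21).
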